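\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fa}{\mathfrak a}
\newcommand{\e}{\mathbf e}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\cyc}{\mathrm{cyc}}

\begin{document}
\title[Cohen-Lenstra after base change]{Cohen-Lenstra heuristics and bilinear pairings after a random cyclic base change}
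\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lipnowski, Sawin and Tsimerman conjectured a distribution for the $\ell$-part of the relative class group of a quadratic extension $L/K$, together with two pairings, when $K$ contains the $\ell^n$th roots of unity. We prove that this distribution, pairings included, holds exactly in a different family. We fix $L/K$, let $K'/K$ run by conductor through cyclic extensions of degree $\ell^k$ whose ramification is tame and total, and take the coinvariants of $\Cl(LK'/K')$ modulo ramified primes. The result is unconditional, and holds over every number field and every global function field of characteristic other than $\ell$. The original conjecture, in which $L$ varies, is not proved here.
\end{abstract}

\section{Introduction}

Let $\ell$ be an odd prime, let $K$ be a global field of characteristic other than $\ell$, and let $\ell^n$ be the number of $\ell$-power roots of unity in $K$. For a quadratic extension $L/K$, Lipnowski, Sawin and Tsimerman \cite{LST} attached two bilinear invariants $\omega,\psi$ to $\Cl(L/K)_\ell$. They constructed a measure $Q^t\mu$ on groups with such invariants, and conjectured that it describes $\Cl(L/K)_\ell$ as $L$ varies.

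They proved this over $\F_q(x)$ in a limit where both $q$ and the genus grow. For number fields the shape of the measure rests on analogy and on computations with $\ell=3$. In particular, it is an assumption that the infinite places act as $t$ random relations and that the places above $\ell$ have no further effect.

We give a family of class group quotients, ordered by conductor, whose distribution can be proved to be $Q^t\mu$. No condition is placed on the class group of $K$, on its degree, or on the size of its constant field.

\subsection{The main result}

Fix a separable quadratic extension $L/K$ with $L\not\subset K(\mu_\ell)$. This condition is automatic if $n\geq1$, but we also allow $n=0$. Let $t$ be the number of infinite places of $K$ that split in $L$. Thus $t=0$ for function fields, and $t=\frac12[K:\Q]$ for number fields with $n\geq 1$.

Fix $k>n$. Let $\cF_k(X)$ be the set of cyclic extensions $K'/K$ of degree $\ell^k$ such that every ramified prime is prime to $\ell$ and totally ramified, and the product of the ramified primes has norm at most $X$. For such a field put
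\[
A_{K'}=\Big(\Cl(LK'/K')_\ell\,\big/\,\langle\text{primes ramified in }LK'/L\rangle\Big)_{\Gal(K'/K)} .
\]
For $K'=K$ this formula would give $\Cl(L/K)_\ell$. Dividing by the ramified primes removes the contribution of genus theory, as in Gerth's form of the Cohen-Lenstra heuristics.

We begin with two cases that can be stated without the pairings. Write $(x)_j=\prod_{i=1}^j(1-x^i)$.

\begin{thm}\label{intro}
Let $G$ be a finite abelian $\ell$-group of rank $r$ and exponent less than $\ell^{k-n}$. As $X\to\infty$, the proportion of $K'\in\cF_k(X)$ with $A_{K'}\cong G$ tends to
\[
\frac{\prod_{i>t}(1-\ell^{-i})}{|\Aut(G)|\,|G|^t}\quad\text{if }n=0,\qquad\quad
\frac{\prod_{i>t}(1+\ell^{-i})^{-1}}{|\Aut(G)|\,|G|^t}\cdot\frac{\ell^{\binom r2}(\ell^{-1})_{r+t}}{(\ell^{-1})_t}\quad\text{if }n=1.
\]
\end{thm}

These are the probabilities of Cohen and Lenstra \cite{CL} and of Malle \cite{Ma}. In Section \ref{s-inv} we define invariants $\omega_{K'},\psi_{K'}$ on the group $G_{K'}=A_{K'}/\ell^{k-n}A_{K'}$. The full result is the following.

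\begin{thm}\label{main}
Let $(G,\omega,\psi)$ be an $\ell^n$-bilinearly enhanced group, with $G$ of exponent less than $\ell^{k-n}$. Then
\[
\lim_{X\to\infty}\frac{|\{K'\in\cF_k(X) : (G_{K'},\omega_{K'},\psi_{K'})\cong(G,\omega,\psi)\}|}{|\cF_k(X)|}=Q^t\mu(G,\omega,\psi).
\]
\end{thm}

The bound on the exponent ensures that $A_{K'}=G_{K'}$ for the fields counted. The rank of $G$ is unrestricted, and every $G$ is covered once $k$ is large. We also obtain all moments of $G_{K'}$, with an error that saves a power of $\log X$ (Theorem \ref{moments}).

Theorem \ref{main} falls short of \cite[Conjectures 1.2 and 3.3]{LST}. Our randomness comes from $K'$ and not from $L$, and we prove nothing about the distribution of $\Cl(L/K)$ itself.

\subsection{Prior work}

Malle \cite{Ma} proposed the distribution for $n=1$, without pairings. The function field theorem of \cite{LST} builds on Ellenberg, Venkatesh and Westerland \cite{EVW}. Landesman and Levy \cite{LL} have since computed each moment exactly for $q$ large in terms of the target group. Sawin and Wood \cite{SW} did the same for moments refined by the Artin-Verdier class, which determines $\omega$ and $\psi$. For a given $q$, these results reach finitely many moments.

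Complete distributions over a fixed field are known mainly when $\ell$ divides the degree of the varying extension. Gerth \cite{Ge} and Fouvry and Kl\"uners \cite{FK} treated $4$-ranks of quadratic fields. Smith \cite{Sm} determined the $\ell$-class groups, modulo genus theory, of cyclic degree $\ell$ extensions of number fields not containing $\mu_{2\ell}$; see also Koymans and Pagano \cite{KP}. Morgan and Smith \cite{MS} studied the symmetry that roots of unity impose. Liu \cite{Li} and Koymans and Liu \cite{KL} consider more general abelian extensions.

The closest precedents are the Selmer groups of Klagsbrun, Mazur and Rubin \cite{KMR} and the fixed point Selmer groups of \cite{Sm}. There, as here, the Galois module is fixed and the local conditions vary with a character. Those groups are vector spaces over $\F_\ell$. The measure $Q^t\mu$ depends on $n$ and involves two pairings, and to see this one must work modulo higher powers of $\ell$.

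Several of our tools are borrowed. The division of a moment into linked and unlinked terms is due to Heath-Brown \cite{HB}, and was applied to class groups in \cite{FK}. The proof of our bilinear estimate follows the pattern of \cite{FIMR}. The passage from moments to probabilities is a small case of the inversion in \cite{SWm}.

\subsection{Plan of the paper}

In Section \ref{s-beg} we present bilinearly enhanced groups by tensors, and reduce Theorem \ref{main} to a moment calculation. In Section \ref{s-inv} we attach such a tensor to $K'$, define the pairings, and compare them with those of \cite{LST}. In Section \ref{s-link} we prove a bilinear estimate for linking numbers of primes. In Section \ref{s-count} we describe the ramified primes of a typical $K'$. In Section \ref{s-proof} we compute the moments.

\subsection{Linking numbers and the linear model}

The measure $\mu$ is constructed in \cite{LST} from matrices that are symmetric modulo $\ell^n$. They arise there as a heuristic logarithm of Frobenius. Such matrices also have a direct meaning in any global field.

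Two primes of norm $1$ modulo $\ell^k$ have two linking numbers in $\Z/\ell^k$, one in each order. Reciprocity relates them modulo $\ell^n$, and only modulo $\ell^n$. We show that the resulting R\'edei matrix presents the group together with both pairings. The divided antisymmetric part of the matrix is $\omega$.

\section{Bilinearly Enhanced Groups}\label{s-beg}

\subsection{Definitions}

We recall the definitions of \cite[\S2]{LST}. For a finite abelian $\ell$-group $H$, let $H^\vee=\Hom(H,\Q_\ell/\Z_\ell)$, and let $\wedge^2H\subset H\otimes H$ be spanned by the elements $x\otimes y-y\otimes x$. An element $\omega\in\wedge^2H$ defines forms $\omega_m(\alpha,\beta)=\ell^m(\alpha\otimes\beta)(\omega)$ on $H^\vee[\ell^m]$, with values in $\ell^{-m}\Z/\Z$.

An \emph{$\ell^n$-bilinearly enhanced group}, or BEG, is a triple $H^\bullet=(H,\omega,\psi)$ with $\omega\in(\wedge^2H)[\ell^n]$ and $\psi:H^\vee[\ell^n]\to H[\ell^n]$, such that
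\begin{equation}\label{compat}
\beta(\psi(\ell^r\alpha))-\alpha(\psi(\ell^r\beta))=2\omega_{n+r}(\alpha,\beta)\qquad(r\geq0,\ \alpha,\beta\in H^\vee[\ell^{n+r}]).
\end{equation}
Morphisms are homomorphisms that push one pair $(\omega,\psi)$ forward to the other. For fixed $H$ the pairs form a finite abelian group $\cB(H)$, which is trivial if $n=0$.

\subsection{Presentations by tensors}

Write $H=F/\Lambda$, where $F$ is a free $\Z_\ell$-module of finite rank. Let $A\mapsto A^{\top}$ exchange the factors of $F\otimes F$, and put
\[
\cA=\{A\in F\otimes\Lambda : A-A^\top\in\ell^n(F\otimes F)\}.
\]
For $\alpha\in H^\vee$ choose a lift $\hat\alpha:F\to\Q_\ell$. For $A\in\cA$, define $\Phi(A)=(\omega_A,\psi_A)$ by reducing the expressions
\[
\omega_A=\frac{A-A^\top}{2\ell^n},\qquad \psi_A(\alpha)=(\hat\alpha\otimes1)(A)\quad(\alpha\in H^\vee[\ell^n])
\]
to $H\otimes H$ and $H$ respectively.

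\begin{lemma}\label{Phi}
The map $\Phi$ is a surjective homomorphism $\cA\to\cB(H)$, and
\[|\cB(H)|=|(\wedge^2H)[\ell^n]|\cdot|\Sym^2H[\ell^n]|.\]
It commutes with pushforward along maps of pairs $(F,\Lambda)$. If $\ell^{k-n}H=0$, then $\Phi(A)$ depends only on $A$ modulo $\ell^k(F\otimes F)$.
\end{lemma}

\begin{proof}
Let $\alpha\in H^\vee[\ell^n]$. Both $(\hat\alpha\otimes1)(A^\top)$ and $(\hat\alpha\otimes1)(A-A^\top)$ lie in $F$, so $(\hat\alpha\otimes1)(A)$ does too. Multiplying it by $\ell^n$ gives an element of $\Lambda$, and changing $\hat\alpha$ changes it by an element of $\Lambda$. Also $\ell^n\omega_A=0$, since $A$ vanishes in $H\otimes H$. Both sides of \eqref{compat} equal $\ell^r(\hat\alpha\otimes\hat\beta)(A-A^\top)$. Thus $\Phi(A)\in\cB(H)$. The last two assertions are clear from the formulas.

Choose a basis $b_i$ of $F$ with $\Lambda=\bigoplus\ell^{e_i}\Z_\ell b_i$ and $e_1\geq e_2\geq\cdots$. Put $r_i=\max(0,e_i-n)$, and define $b_i^\vee\in H^\vee$ by $b_i^\vee(b_j)=\delta_{ij}\ell^{-e_i}$. For $i<j$, the tensor $2\ell^{n+r_j}b_i\otimes b_j$ lies in $\cA$ and has $\omega=\ell^{r_j}(b_i\otimes b_j-b_j\otimes b_i)$. These elements generate $(\wedge^2H)[\ell^n]$.

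It remains to count and realize the pairs with $\omega=0$. The map $\psi$ is determined by the numbers $p_{ij}=b_j^\vee(\psi(\ell^{r_i}b_i^\vee))$. For $i\leq j$, relation \eqref{compat} gives $p_{ij}=\ell^{r_i-r_j}p_{ji}$, and $p_{ji}$ is killed by $\ell^{\min(e_j,n)}$. So there are at most $\prod_{i\leq j}\ell^{\min(e_j,n)}=|\Sym^2H[\ell^n]|$ such pairs. The symmetric tensor $\ell^{e_i}(b_i\otimes b_j+b_j\otimes b_i)$ has $p_{ji}$ of exact order $\ell^{\min(e_j,n)}$, and contributes to no other pair of indices. Hence all these possibilities occur in the image of $\Phi$.
\end{proof}

\subsection{The measure and its moments}

The measure $Q^t\mu$ is a probability measure on isomorphism classes of BEGs, with moments
\begin{equation}\label{Qmom}
\E_{Q^t\mu}\#\Surj(*,H^\bullet)=\frac{1}{|H|^t\,|\Sym^2H[\ell^n]|}.
\end{equation}
This is \cite[Theorem 2.3 and Lemma 8.12]{LST}, and its values are given in \cite[Theorem 8.14]{LST}. For $n=0$ we let $Q^t\mu$ be the Cohen-Lenstra measure with parameter $t$, which also satisfies \eqref{Qmom}.

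\begin{prop}\label{invert}
Let $\nu_X$ be probability measures on BEGs whose $H^\bullet$-moments tend to \eqref{Qmom} whenever $\ell^{e}H=0$. Then $\nu_X(G^\bullet)\to Q^t\mu(G^\bullet)$ whenever $\ell^{e-1}G=0$.
\end{prop}

\begin{proof}
For a BEG $C^\bullet$, let $U_j(C^\bullet)$ count the pairs consisting of a surjection $f:C^\bullet\to G^\bullet$ and a subgroup $N\subset\ker f$ with $(\ker f)/N\cong\F_\ell^j$. If $\ker f$ has rank $\rho$, there are $\binom{\rho}{j}_\ell$ choices of $N$. For $\rho,J\geq1$ we have
\[
\sum_{j<J}(-1)^j\ell^{\binom j2}\binom \rho j_\ell=(-1)^{J-1}\ell^{\binom J2}\binom{\rho-1}{J-1}_\ell ,
\]
and $\binom{\rho-1}{J-1}_\ell\leq\binom\rho J_\ell$. Therefore
\[
\Big|\,|\Aut(G^\bullet)|\,1_{C^\bullet\cong G^\bullet}-\sum_{j<J}(-1)^j\ell^{\binom j2}U_j(C^\bullet)\Big|\leq\ell^{\binom J2}U_J(C^\bullet).
\]
Each $U_j$ is a finite linear combination of functions $\#\Surj(*,H^\bullet)$ with $\ell^eH=0$. So it suffices to show that $\ell^{\binom j2}\E_{Q^t\mu}U_j\to0$ as $j\to\infty$.

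Forgetting the pairings can only increase $U_j$. By \eqref{Qmom} and Lemma \ref{Phi}, the expected number of group surjections onto $H$ is at most $|\wedge^2H|$. If $G$ has rank $r$, this gives
\[
\E_{Q^t\mu}U_j\leq\frac{1}{|\mathrm{GL}_j(\F_\ell)|\,\ell^{jr}}\sum_{H\in\mathrm{Ext}(G,\F_\ell^j)}|\wedge^2H|.
\]
An extension class is a $j\times r$ matrix over $\F_\ell$, and $O_G(\ell^{j\rho})$ classes have rank $\rho$. For these, $H\cong H_0\oplus\F_\ell^{j-\rho}$ with $H_0$ of rank $r$ and bounded order. So $|\wedge^2H|\ll_G\ell^{\binom j2+j(r-\rho)}$. Hence $\ell^{\binom j2}\E_{Q^t\mu}U_j\ll_G\ell^{-j}$.
\end{proof}

\section{The invariants after base change}\label{s-inv}

\subsection{Notation}

Put $R=\Z/\ell^k$, and write all $R$-modules additively. Recall that $R$ is injective as a module over itself. Let $\tau$ generate $\Gal(L/K)$, let $\chi$ be the character of $L/K$, and use the superscripts $\pm$ for the eigenspaces of $\tau$. We write $C_K$ for the idele class group, and identify its finite order characters with Galois characters. For a function field, $\Cl$ means the Picard group of the complete curve.

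Let $E=L(\mu_{\ell^k})$. Our hypothesis on $L$ gives
\[\Gal(E/K)=\Gal(L/K)\times\Gal(K(\mu_{\ell^k})/K).\]
Let $\cyc:\Gal(E/K)\to R^\times$ be the cyclotomic character. The elements $\cyc(\gamma)-1$ generate the ideal $\ell^nR$. Fix a generator $\xi$ of $\mu_{\ell^k}$, and put $\zeta=\xi^{\ell^{k-n}}\in K$. Using $\xi$, each $b\in E^\times\otimes R$ has a Kummer character $\kappa(b):C_E\to R$.

Let $P$ be the set of primes $v$ of $K$ with $Nv\equiv1\bmod\ell^k$. Call $v\in P$ \emph{split} if it splits in $L$, and hence completely in $E$. For each split $v$ choose a prime $\fw$ of $E$ above it, and let $w$ be the prime of $L$ below $\fw$. Then $K_v=L_w=E_\fw$.

The module $V_v=K_v^\times\otimes R$ is free of rank two. It carries the perfect alternating Hilbert pairing $(x,b)_v=\kappa(b)(x)$. Fix a uniformizer $\pi_v$, and let $i_v$ be the generator of $\Oo_v^\times\otimes R$ with $(i_v,\pi_v)_v=1$. For the other $v\in P$, let $i_v$ be any generator of $\Oo_v^\times\otimes R$.

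For a finite set $\Sigma$ of split primes, put $Z_\Sigma=(\Oo_{L,\Sigma}^\times\otimes R)^-$. Let $Y_\Sigma$ be the quotient of $(C_L\otimes R)^-$ by the local units at all primes not above $\Sigma$. We map $V_v$ to $Y_\Sigma$ through the place $w$, and use the same symbol for an element and its image.

\subsection{An auxiliary set of primes}

Let $\Sel\subset L^\times\otimes R$ be the finite group of classes all of whose valuations vanish in $R$. Since $\ell$ is odd, $H^1(E/L,\mu_{\ell^k})=0$. So $\Sel$ injects into $E^\times\otimes R$. By Chebotarev's theorem we may fix a nonempty finite set $\Sigma_0$ of split primes such that:
\begin{enumerate}
\item[(a)] no nonzero element of $\Sel$ is trivial at all places above $\Sigma_0$;
\item[(b)] the primes above $\Sigma_0$ generate the same subgroup of $\Cl(L)\otimes R$ as the primes above all split primes.
\end{enumerate}
The subgroup in (b) contains the minus part, because $\tau$ acts trivially on $\Gal(E/L)$.

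\begin{lemma}\label{free}
For $\Sigma\supset\Sigma_0$, the sequence
\[0\to Z_\Sigma\to\bigoplus_{v\in\Sigma}V_v\to Y_\Sigma\to0\]
is split exact, and $Y_\Sigma$ is free over $R$ of rank $|\Sigma|-t$.
\end{lemma}

\begin{proof}
By (b), the minus $\ell$-part of the $\Sigma$-class group vanishes. This gives exactness in the middle and on the right. Exactness on the left follows from (a). All $\ell$-power roots of unity of $L$ lie in $K$, so the unit theorem shows that $Z_\Sigma$ is free of rank $|\Sigma|+t$. A free $R$-module of finite rank is injective, so the sequence splits.
\end{proof}

Let $\theta:C_K\to R$ be a character cutting out $K'\in\cF_k(X)$. Its ramified primes lie in $P$. Let $\Sigma$ consist of $\Sigma_0$ and the ramified primes that are split. For $v\in\Sigma$ choose a basis $m_v,\lambda_v$ of $V_v$ with $(m_v,\lambda_v)_v=1$, as follows. If $v$ is unramified, take $m_v=-\pi_v$ and $\lambda_v=i_v$. If $v$ is ramified, take
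\begin{equation}\label{lambda}
m_v=i_v,\qquad\lambda_v=\pi_v-\frac{\theta(\pi_v)}{\theta(i_v)}\,i_v .
\end{equation}
In the second case $\lambda_v$ generates the group of local norms from $K'$ in $V_v$.

\begin{lemma}\label{cft}
We have $A_{K'}\otimes R=Y_\Sigma/\langle\lambda_v : v\in\Sigma\rangle$.
\end{lemma}

\begin{proof}
Put $M=LK'$. Since $M/L$ is cyclic, the norm map $(C_M)_{\Gal(M/L)}\to C_L$ is injective. Its cokernel is $\Gal(M/L)$, on which $\tau$ acts trivially. So it is an isomorphism on minus parts after tensoring with $\Z_\ell$.

It follows that $A_{K'}\otimes R$ is the quotient of $(C_L\otimes R)^-$ by the units at the primes unramified in $M/L$, and by the local norm groups at the ramified ones. If $v\in P$ is not split, then $\tau$ acts trivially on $L_w^\times\otimes R$ for the prime $w$ above $v$. Such primes contribute nothing.
\end{proof}

\subsection{Definition of $\omega_{K'}$ and $\psi_{K'}$}

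Define the \emph{linking tensor}
\[\cL=\sum_{v\in\Sigma}m_v\otimes\lambda_v\in Y_\Sigma\otimes Y_\Sigma .\]

\begin{lemma}\label{recip}
We have $\cL-\cL^\top\in\ell^n(Y_\Sigma\otimes Y_\Sigma)$.
\end{lemma}

\begin{proof}
Since $Y_\Sigma$ is free, it is enough to pair with two characters $\alpha,\beta:Y_\Sigma\to\Z/\ell^n$. Via $\zeta$, these are the Kummer characters of some $a,b\in(L^\times\otimes\Z/\ell^n)^-$. For $v\in\Sigma$,
\[\alpha(m_v)\beta(\lambda_v)-\alpha(\lambda_v)\beta(m_v)=(a,b)_v\bmod\ell^n .\]
The Hilbert symbols of $a,b$ at $w$ and at $\tau w$ are equal. At places not above $\Sigma$ the symbol vanishes, because both characters are unramified there. Hilbert reciprocity gives $2\sum_{v\in\Sigma}(a,b)_v=0$.
\end{proof}

Write $Y_\Sigma=F/\ell^kF$ with $F$ free over $\Z_\ell$, so that $G_{K'}=F/\Lambda$. Lifting the $m_v$ and $\lambda_v$ lifts $\cL$ to an element of $\cA$, by Lemmas \ref{cft} and \ref{recip}.

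\begin{definition}\label{def}
We set $(\omega_{K'},\psi_{K'})=\Phi(-2\cL)$, and write $G_{K'}^\bullet$ for the resulting BEG.
\end{definition}

This depends only on $K'$ and $\zeta$. Indeed, the lift is irrelevant by Lemma \ref{Phi}. Changing $\xi$ or $\fw$ multiplies terms of $\cL$ by units congruent to $1$ modulo $\ell^n$, and changing $\pi_v$ adds a multiple of $\lambda_v\otimes\lambda_v$. The map $\Phi$ kills both $\ell^nF\otimes\Lambda$ and the tensors $\lambda\otimes\lambda$ with $\lambda\in\Lambda$. Finally, if we add an unramified prime $v$ to $\Sigma$, then $Y_{\Sigma\cup\{v\}}\to Y_\Sigma$ kills $\lambda_v$, and so carries one linking tensor to the other.

\subsection{Compatibility with the invariants of the class group}

Definition \ref{def} also makes sense for $\theta=0$, when the group is $\Cl(L/K)/\ell^{k-n}$. The next statement explains the factor $-2$. It is not used later.

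\begin{prop}
Suppose that $K$ is a number field, $\theta=0$, and $\ell^{k-n}$ kills $\Cl(L/K)_\ell$. Then Definition \ref{def} gives the invariant $\psi_{L/K}$ of \cite{LST}.
\end{prop}

\begin{proof}
Let $\alpha\in\Cl(L/K)^\vee[\ell^n]$ have Kummer class $a$, which we lift to $(L^\times\otimes R)^-$. By \cite[Proposition 5.6]{LST}, $\psi_{L/K}(\alpha)$ is the class of $\ell^{-n}\mathrm{div}(a)$.

For $v\in\Sigma$ write $a=a_vm_v+a_v'\lambda_v$ in $V_v$. Then $\ell^n\mid a_v$ and $\alpha(m_v)=a_v'/\ell^n$. Let $z\in Y_\Sigma$ be the class of the part of $\ell^{-n}\mathrm{div}(a)$ away from $\Sigma$. Then $\psi_{L/K}(\alpha)$ is the image of
\[z'=z+2\sum_{v\in\Sigma}(a_v/\ell^n)m_v.\]
The idele class of $a$ is trivial, so $\ell^nz'=-2\sum_va_v'\lambda_v$. This is the formula for $\psi_{-2\cL}(\alpha)$.
\end{proof}

By \eqref{compat}, the two versions of $\omega_m$ then agree for $m\geq n$. For $n=1$ this determines $\omega$.

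\section{Linking numbers of split primes}\label{s-link}

From now on $c,C$ denote positive constants, which may change from line to line. They and all implied constants may depend on $K,L,\ell,k,\Sigma_0$, and later on the group $H$. Write $\e(x)=\exp(2\pi ix/\ell^k)$ for $x\in R$.

We use the following standard bound. If $\rho$ is a nontrivial finite order Hecke character of $E$, to a modulus of norm $Q$, then
\begin{equation}\label{PV}
\sum_{N\fa\leq Z}\rho(\fa)\ll Q^{C}Z^{1-c}.
\end{equation}
For number fields this follows from the convexity bound \cite[Chapter 5]{IK}. For function fields we require that $\rho$ not come from a constant field extension. Its $L$-function is then a polynomial of degree at most the degree of the modulus plus $O(1)$, which gives \eqref{PV}.

\subsection{Characters attached to primes}

For each split $v\notin\Sigma_0$, condition (a) shows that $Ri_v$ injects into $Y_{\Sigma_0\cup\{v\}}$. So we may choose a character
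\[\delta_v:Y_{\Sigma_0\cup\{v\}}\to R\quad\text{with}\quad\delta_v(i_v)=1.\]
In the same way, for $v\in P\setminus\Sigma_0$ we choose $\varepsilon_v:C_K\to R$, unramified outside $\Sigma_0\cup\{v\}$, with $\varepsilon_v(i_v)=1$.

The \emph{label} of a split prime $v\notin\Sigma_0$ is the restriction of $(\delta_v,\varepsilon_v)$ to $\bigoplus_{u\in\Sigma_0}V_u$. There are finitely many labels. The \emph{linking numbers} of distinct split primes $v,v'\notin\Sigma_0$ are the four values that appear in
\begin{equation}\label{Theta}
\Theta(v,v')=s_1\delta_{v'}(\pi_v)+s_2\delta_v(\pi_{v'})+s_3\varepsilon_{v'}(\pi_v)+s_4\varepsilon_v(\pi_{v'}),\qquad s_i\in R.
\end{equation}

\subsection{A bilinear estimate}

\begin{prop}\label{bilinear}
Suppose that $s_1+s_2\neq0$ or $\ell^ns_1\neq0$. For $Z\geq X_0\geq2$, and complex numbers $\alpha_v,\beta_{v'}$ of absolute value at most $1$,
\[
\sum_{\substack{v\neq v'\text{ split, not in }\Sigma_0\\ Nv,\,Nv'>X_0,\ \ Nv\,Nv'\leq Z}}\alpha_v\beta_{v'}\,\e(\Theta(v,v'))\ll ZX_0^{-c}(\log Z)^3 .
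\]
\end{prop}

\begin{proof}
We first express $\Theta$ through a Hecke character. By (b), there is $b\in L^\times\otimes R$ with valuation $1$ at $w$, and valuation $0$ at all other primes not above $\Sigma_0$. Put $b^\pm=(1\pm\tau)b$.

The character $\delta_{v'}$ kills the principal idele $b^-$. In $V_{v'}$ we have $b^-=-\kappa(b^-)(\Frob_{\fw'})\,i_{v'}$. Therefore
\[
\delta_{v'}(\pi_v)=\kappa(b^-)(\Frob_{\fw'})-\sum_{u\in\Sigma_0}\delta_{v'}(b^-_u).
\]
The last sum depends only on $v$ and the label of $v'$. The same identity holds for $\varepsilon_{v'}$ and $b^+$. So once the label of $v'$ is fixed, $\e(\Theta(v,v'))$ is a function of $v$ times $\rho_v(\fw')$, where
\[
\rho_v=\e\big(s_1\kappa(b^-)+s_2\delta_v+s_3\kappa(b^+)+s_4\varepsilon_v\big).
\]
We regard $\rho_v$ as a Hecke character of $E$ to a modulus $\mathfrak m_0v$, with $\mathfrak m_0$ fixed and supported above $\ell$ and $\Sigma_0$.

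For $\gamma\in\Gal(E/K)$, the value of $\rho_v$ on the unit $i_v\in K_v^\times=E_{\gamma\fw}^\times$ is
\[
\e\Big(\chi(\gamma)\big(s_1\cyc(\gamma)+s_2\big)+s_3\cyc(\gamma)+s_4\Big).
\]
The characters $\chi$ and $\cyc$ are independent. If all these values were $1$, we would have $s_1\cyc(\gamma)+s_2=0$ for all $\gamma$, and so $s_1+s_2=\ell^ns_1=0$. Hence $\rho_v$ is ramified above $v$. In particular \eqref{PV} applies to $\rho_{v_1}\overline{\rho_{v_2}}$ whenever $v_1\neq v_2$.

Now consider the sum $S$ over a box $Nv\leq N_1$, $Nv'\leq N_2$. The hypothesis on $s_1,s_2$ is symmetric, so we may assume $N_1\leq N_2$. We may also fix the label of $v'$. The condition $v\neq v'$ is automatic, since $\rho_v(\fw)=0$. For a fixed integer $j$, H\"older's inequality gives
\[
|S|^j\ll N_1^{j-1}\sum_v\Big|\sum_{N\fa\leq N_2^j}\beta_\fa\,\rho_v(\fa)\Big|,\qquad|\beta_\fa|\leq j!.
\]
Replace the absolute values by unimodular coefficients, and apply Cauchy-Schwarz in $\fa$. By \eqref{PV},
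\[
|S|^{2j}\ll N_1^{2j-2}N_2^j\big(N_1N_2^j+N_1^{C}N_2^{j(1-c)}\big).
\]
Taking $j\geq C/c$ yields $S\ll N_1^{1-1/2j}N_2$.

Finally, cover the range of summation by $O((\log Z)^2)$ dyadic boxes with $N_1N_2\ll Z$. In each box, the condition $Nv\,Nv'\leq Z$ can be removed at the cost of a factor $O(\log Z)$, by \cite[Lemma 13.11]{IK}.
\end{proof}

\section{The ramified primes of a typical extension}\label{s-count}

Each $K'$ is cut out by $\phi=|R^\times|$ characters $\theta$. We therefore let $\cF(X)$ be the set of characters $\theta:C_K\to R$ such that each ramified prime $v$ lies in $P$ and has $\theta(i_v)\in R^\times$, and the conductor has norm at most $X$. This includes finitely many unramified characters that are not surjective, which do not affect any limit. We write $\E$ for the average over $\cF(X)$, and we put
\[\mathcal M(X)=\frac{X}{\log X}\exp\Big(\sum_{v\in P,\ Nv\leq X}\frac{\phi}{Nv}\Big).\]

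\subsection{Counting characters}

\begin{lemma}\label{count}
We have $|\cF(X)|\gg\mathcal M(X)$. Moreover, if $h\geq0$ is a multiplicative function supported on squarefree ideals, then
\begin{equation}\label{upper}
\sum_{Nf\leq X}h(f)\ll\frac X{\log X}\exp\Big(\sum_{Nv\leq X}\frac{h(v)}{Nv}\Big),
\end{equation}
where the implied constant depends on $h$ only through $\sup_vh(v)$.
\end{lemma}

\begin{proof}
Write $\log X\leq X/Nf+\sum_{v\mid f}\log Nv$, and use $\sum_{Nv\leq Z}\log Nv\ll Z$. This gives $\log X\sum h(f)\ll X\sum h(f)/Nf$, which implies \eqref{upper}.

For the lower bound, choose a squarefree product $f$ of primes of $P$ with $Nf\leq X^{1/3}$. Choose a surjection $\Oo_u^\times\to R$ for each $u\mid f$. A finite system of characters of local units extends to a character of $C_K$, unramified elsewhere, if and only if its sum vanishes on $\Sel^+$.

The group $\Sel^+$ injects into $E^\times\otimes R$. By Kummer theory and Chebotarev's theorem, any given homomorphism $\Sel^+\to R$ is induced by a surjection $\Oo_v^\times\to R$ for $\gg X/(Nf\log X)$ split primes $v$ with $X^{1/2}<Nv\leq X/Nf$. Adding one such prime to $f$ gives
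\[|\cF(X)|\gg\frac X{\log X}\sum_{Nf\leq X^{1/3}}\ \prod_{u\mid f}\frac{\phi}{Nu}.\]
Now consider all squarefree $f$ composed of primes of $P$ with norm at most $X^c$, with these weights. The mean of $\log Nf$ is $O(c\log X)$. For small $c$, at least half of the total weight therefore has $Nf\leq X^{1/3}$. The total weight is $\gg\mathcal M(X)\log X/X$.
\end{proof}

Put $X_0=\exp((\log\log X)^2)$, and take $X$ large enough that every prime of $\Sigma_0$ has norm at most $X_0$. For each $\theta$ write
\[\Sigma=T\sqcup\Pi,\qquad T=\{v\in\Sigma: Nv\leq X_0\},\qquad r=|\Pi|.\]
There are $O(\prod_{v\mid f}\phi)$ characters of conductor $f$. The split primes satisfy
\[\sum_{Nv\leq X}1/Nv=[E:K]^{-1}\log\log X+O(1).\]
So for each fixed $D\geq1$, Lemma \ref{count} gives
\begin{equation}\label{small}
\E\,D^{|T|}\ll_D(\log\log X)^{O_D(1)},\qquad \E\,D^{|T|}2^{-r}\ll_D(\log X)^{-c}.
\end{equation}

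\subsection{Good characters}

\begin{definition}
We call $\theta$ \emph{good} if
\begin{enumerate}
\item[(i)] no nonzero $\alpha\in\Hom(Y_T,\F_\ell)$ kills $\pi_v$ for all $v\in\Pi$, and
\item[(ii)] no nonzero $b\in Z_T/\ell$ is an $\ell$th power in $K_v$ for all $v\in\Pi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{good}
The proportion of $\theta\in\cF(X)$ that are not good is $O((\log X)^{-c})$.
\end{lemma}

\begin{proof}
By \eqref{small} we may assume $|T|\leq(\log\log X)^2$. The product of the primes of $T$ then has norm at most $\exp((\log\log X)^4)$. Fix $T$, and one of the $O(\ell^{|T|})$ nonzero elements $\alpha$ or $b$.

This element defines a cyclic extension of $L(\mu_\ell)$ of degree $\ell$, which is Galois over $K$. The group $\Gal(L(\mu_\ell)/K)$ acts on its Galois group through $\chi$ or $\chi\cdot\cyc$, so it is not abelian over $K$. It therefore gives a nontrivial Hecke character $\rho$ of $E$, which does not come from a constant field extension. The condition $\rho(\fw)=1$ does not depend on the choice of $\fw$ above $v$.

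By \eqref{PV} and partial summation, $|L(1+1/\log X,\rho)|\ll(\log\log X)^4$. Hence
\[\sum_{N\fw\leq X}\frac{\mathrm{Re}\,\rho(\fw)}{N\fw}\leq O(\log\log\log X).\]
It follows that the split primes with $X_0<Nv\leq X$ and $\rho(\fw)\neq1$ have $\sum1/Nv\geq c\log\log X$.

If $\theta$ fails to be good because of our $\alpha$ or $b$, then none of these primes ramifies. By \eqref{upper}, the number of such $\theta$ with the given $T$ is
\[\ll\mathcal M(X)(\log X)^{-c}\prod_{u\in T\setminus\Sigma_0}\frac{\phi}{Nu}.\]
Summing over $\alpha$, $b$ and $T$ costs a factor $\prod_{Nu\leq X_0}(1+\ell\phi/Nu)\ll(\log\log X)^C$.
\end{proof}

\begin{lemma}\label{usegood}
If $\theta$ is good, then the $i_v$ with $v\in\Pi$ generate $G_{K'}$, and the $\lambda_u$ with $u\in T$ are part of a basis of $Y_\Sigma$.
\end{lemma}

\begin{proof}
A character $G_{K'}\to\F_\ell$ that kills these $i_v$ factors through $Y_T$. It also kills $\lambda_v$, and hence $\pi_v$, for $v\in\Pi$. So it vanishes by (i).

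By Lemma \ref{free}, a relation among the $\lambda_u$ in $Y_\Sigma/\ell$ comes from some $b\in Z_\Sigma/\ell$ that is trivial at every $v\in\Pi$. By (b), the valuation sequence $0\to Z_T\to Z_\Sigma\to R^\Pi\to0$ is exact, so $b\in Z_T/\ell$. Then $b=0$ by (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-proof}

\begin{thm}\label{moments}
Let $H^\bullet$ be a BEG with $\ell^{k-n}H=0$. Then
\[\E\,\#\Surj(G_{K'}^\bullet,H^\bullet)=\frac1{|H|^t\,|\Sym^2H[\ell^n]|}+O((\log X)^{-c}).\]
\end{thm}

\subsection{Expansion into characters}

We may assume $H\neq0$. Write $H=F/\Lambda$ with $F=\Z_\ell^d$ and $\Lambda\subset\ell F$. Put $W=F/\ell^kF$ and $W_0=\Lambda/\ell^kF$. Let $W_0^\perp\subset\Hom(W,R)$ be the annihilator of $W_0$. It has order $|H|$.

For a character $\sigma$ of $\cB(H)$, put
\[S_\sigma(\theta)=\sum_{f\in\Surj(G_{K'},H)}\sigma\big(f_*(\omega_{K'},\psi_{K'})\big).\]
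By orthogonality and Lemma \ref{Phi}, Theorem \ref{moments} follows from
\begin{equation}\label{goal}
\E\,S_\sigma=1_{\sigma=1}\,\frac{|(\wedge^2H)[\ell^n]|}{|H|^t}+O((\log X)^{-c}).
\end{equation}

The character $A\mapsto\sigma(\Phi(-2A))$ factors through the image of $\cA$ in $W\otimes W$. Extend it to all of $W\otimes W$, and write it as $\e\circ\eta$ for a bilinear form $\eta:W\times W\to R$. If $\sigma=1$ we take $\eta=0$.

By Lemmas \ref{free} and \ref{cft}, a homomorphism $f:G_{K'}\to H$ has $|W_0|^{|\Sigma|-t}$ lifts $x:Y_\Sigma\to W$. A map $x$ is such a lift exactly when $x(\lambda_v)\in W_0$ for all $v\in\Sigma$. In that case
\[\sigma\big(f_*(\omega_{K'},\psi_{K'})\big)=\e\Big(\sum_{v\in\Sigma}\eta(x(m_v),x(\lambda_v))\Big).\]
We detect each condition $x(\lambda_v)\in W_0$ by averaging over $W_0^\perp$. The sum of this quantity over all homomorphisms $f$ then becomes
\begin{equation}\label{expand}
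\frac{|W_0|^t}{|W|^{|\Sigma|}}\sum_{x:Y_\Sigma\to W}\ \sum_{(y_v)_{v\in\Sigma}}\e\Big(\sum_{v\in\Sigma}y_v(x(\lambda_v))\Big),\qquad y_v\in\eta(x(m_v),\cdot)+W_0^\perp .
\end{equation}

For $v\in\Sigma\setminus\Sigma_0$ put $x_v=x(i_v)=x(m_v)$. We have unique expressions
\begin{equation}\label{coords}
x=x_0+\sum_{v\in\Sigma\setminus\Sigma_0}x_v\delta_v,\qquad\theta=\theta_0+\sum_{v\notin\Sigma_0\text{ ramified}}\theta(i_v)\varepsilon_v,
\end{equation}
with $x_0$ and $\theta_0$ unramified outside $\Sigma_0$. As $x$ varies, $x_0$ and the $x_v$ vary freely.

For $v\in\Pi$, call $(x_v,y_v)$ the \emph{color} of $v$. For a given coloring of $\Pi$, the terms of \eqref{expand} have total absolute value at most
\begin{equation}\label{weight}
|H|^{|T|}\,|W|^{-r}.
\end{equation}
Call two distinct primes $v,v'\in\Pi$ \emph{unlinked} if
\begin{equation}\label{unlinked}
y_v(x_{v'})+y_{v'}(x_v)=0\quad\text{and}\quad\ell^ny_v(x_{v'})=0,
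\end{equation}
and \emph{linked} otherwise. A coloring is unlinked if all pairs of distinct primes are unlinked.

\subsection{The linked terms}

\begin{lemma}\label{linked}
The terms of \eqref{expand} that contain a linked pair have average $O(1/\log X)$ over $\cF(X)$. The same holds if we also require that the $x_v$ with $v\in\Pi$ generate $W$.
\end{lemma}

\begin{proof}
Share each such term equally among its ordered linked pairs $(v,v')$. The share depends only on the multiset of colors, as does the optional requirement.

Fix the other ramified primes, with their values of $\theta(i_u)$, and fix $\theta_0$, $x_0$ and all $x_u,y_u$ for $u\neq v,v'$. Fix also the colors and labels of $v$ and $v'$, and the values $\theta(i_v)$ and $\theta(i_{v'})$. By \eqref{coords}, these data determine the restrictions of $\theta$ and $x$ to $V_u$ for $u\in\Sigma_0$. So they determine every condition and every factor attached to $\Sigma_0$. Let $f_0$ be the product of the ramified primes other than $v,v'$.

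We now sum over $v$ and $v'$. By \eqref{lambda}, for $u\in\Sigma\setminus\Sigma_0$ we have
\[y_u(x(\lambda_u))=y_u(x(\pi_u))-\frac{\theta(\pi_u)}{\theta(i_u)}\,y_u(x_u).\]
Substitute \eqref{coords}. The phase in \eqref{expand} becomes a function of $v$, plus a function of $v'$, plus an expression \eqref{Theta} with
\[s_1=y_v(x_{v'}),\qquad s_2=y_{v'}(x_v).\]
The only conditions involving both primes are $v\neq v'$ and $Nv\,Nv'\leq X/Nf_0$. Since the pair is linked, Proposition \ref{bilinear} bounds the sum by $O(XX_0^{-c}(\log X)^3/Nf_0)$.

There are $O(\prod_{u\mid f_0}C)$ choices of the fixed data for each $f_0$. The total is therefore $O(XX_0^{-c}(\log X)^C)$. This suffices, since $|\cF(X)|\gg X/\log X$ and $X_0$ exceeds every power of $\log X$.
\end{proof}

\subsection{The unlinked terms}

We first prove a crude bound, which lets us discard the characters that are not good.

\begin{lemma}\label{crude}
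We have $\E\,|\Hom(G_{K'},H)|\ll(\log\log X)^C$.
\end{lemma}

\begin{proof}
Use \eqref{expand} with $\eta=0$. By Lemma \ref{linked}, \eqref{weight} and \eqref{small}, it is enough to show that there are $O(|W|^r)$ unlinked colorings.

Fix a subgroup $W'\subset W$, and one of the at most $|W'|^r$ tuples $(x_v)_{v\in\Pi}$ that generate it. Some set of at most $d$ of the $x_v$ already generates $W'$. There are $O(1)$ choices of $y_v$ at those primes. At every other prime, \eqref{unlinked} then determines $y_v$ on $W'$, which leaves at most $|W|/|W'|$ choices.
\end{proof}

Let $S'_\sigma(\theta)$ be the part of \eqref{expand} in which the $x_v$ with $v\in\Pi$ generate $W$. Since $W_0\subset\ell W$, this is the sum over those $f$ for which the $f(i_v)$ with $v\in\Pi$ generate $H$.

By Lemma \ref{usegood}, $S'_\sigma(\theta)=S_\sigma(\theta)$ when $\theta$ is good. In general the difference is at most $|\Hom(G_{K'},H)|$. Apply Cauchy-Schwarz, Lemma \ref{good}, and Lemma \ref{crude} for $H\oplus H$. This gives
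\begin{equation}\label{SS}
\E\,S_\sigma=\E\,S'_\sigma+O((\log X)^{-c}).
\end{equation}

Call a bilinear form $B:W\times W\to R$ \emph{admissible} if it is alternating, $\ell^nB=0$, and $B-\eta$ vanishes on $W\times W_0$.

\begin{lemma}\label{admissible}
If $\sigma\neq1$, there are no admissible forms. If $\sigma=1$, there are $|(\wedge^2H)[\ell^n]|$ of them.
\end{lemma}

\begin{proof}
If $B$ is admissible and $A\in\cA$, then $\eta(A)=B(A)=\frac12B(A-A^\top)=0$. Since $\Phi$ is surjective, $\sigma=1$. In that case $\eta=0$, and the admissible forms are the alternating forms on $H$ with values in $R[\ell^n]$.
\end{proof}

\begin{lemma}\label{graphs}
Suppose that the tuple $(x_v)_{v\in\Pi}$ contains three disjoint bases of $W$. Its unlinked colorings are exactly those with $y_v=B(x_v,\cdot)$ for an admissible $B$, and $B$ is determined by the coloring.
\end{lemma}

\begin{proof}
An admissible $B$ clearly gives an unlinked coloring. Conversely, let the bases be indexed by disjoint sets $J_1,J_2,J_3\subset\Pi$. Define $B$ by $B(x_v,\cdot)=y_v$ for $v\in J_1$. Then $B-\eta$ vanishes on $W\times W_0$.

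For $v\notin J_1$, condition \eqref{unlinked} against the primes of $J_1$ gives $y_v=-B(\cdot,x_v)$. The same condition for $v\in J_2$ and $v'\in J_3$ now shows that $B$ is skew-symmetric and $\ell^nB=0$. Since $\ell$ is odd, $B$ is alternating, and $y_v=B(x_v,\cdot)$ for all $v\in\Pi$.
\end{proof}

For an admissible $B$, let $M_B(\theta)$ be the part of \eqref{expand} in which $y_v=B(x_v,\cdot)$ for all $v\in\Pi$. Here we place no restriction on $x$.

\begin{lemma}\label{mainterm}
We have $\E\,M_B=|H|^{-t}+O((\log X)^{-c})$.
\end{lemma}

\begin{proof}
For $u\in T$ write $y_u=B(x(m_u),\cdot)+z_u$, so that $z_u$ runs over $W_0^\perp$. By Lemma \ref{recip},
\[\sum_{v\in\Sigma}B(x(m_v),x(\lambda_v))=\tfrac12B\big(x_*(\cL-\cL^\top)\big)=0.\]
The phase is therefore $\sum_{u\in T}z_u(x(\lambda_u))$, which is linear in $x$. Summing over the $|W|^{|\Sigma|-t}$ maps $x$ gives
\[M_B(\theta)=|H|^{-t}\cdot\#\Big\{(z_u)_{u\in T} : \sum_{u\in T}\lambda_u\otimes z_u=0\text{ in }Y_\Sigma\otimes\Hom(W,R)\Big\}.\]
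If $\theta$ is good, Lemma \ref{usegood} shows that only $z=0$ is counted. In general the count is at most $|H|^{|T|}$. We conclude by Cauchy-Schwarz, \eqref{small} and Lemma \ref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
Suppose that a tuple $(x_v)_{v\in\Pi}$ does not contain three disjoint bases. After removing at most $2d$ entries, it lies in a subgroup of index $\ell$. So the number of such tuples is
\[\ll(r+1)^{2d}(|W|/\ell)^r\ll|W|^r2^{-r}.\]
Each such tuple gives one coloring in each $M_B$. If it generates $W$, it has $O(1)$ unlinked colorings, by the proof of Lemma \ref{crude}. So by \eqref{weight} and Lemma \ref{graphs}, the unlinked part of $S'_\sigma(\theta)$ is
\[\sum_{B\text{ admissible}}M_B(\theta)+O\big(|H|^{|T|}2^{-r}\big).\]
The error term has average $O((\log X)^{-c})$ by \eqref{small}. The linked part of $S'_\sigma$ is covered by Lemma \ref{linked}. Together with \eqref{SS} and Lemmas \ref{admissible} and \ref{mainterm}, this proves \eqref{goal}.
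\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{intro}]
Theorem \ref{main} follows from Theorem \ref{moments} and Proposition \ref{invert}, with $e=k-n$. To obtain Theorem \ref{intro}, sum over the isomorphism classes of BEGs with underlying group $G$. For $n=0$ there is one class. For $n=1$ the sum is identified with Malle's formula at the end of \cite[\S8]{LST}.
\end{proof}

\begin{thebibliography}{FIMR}

\bibitem[CL]{CL} H. Cohen and H. W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Lecture Notes in Math. 1068 (1984), 33--62.

\bibitem[EVW]{EVW} J. Ellenberg, A. Venkatesh and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen-Lenstra conjecture over function fields}, Ann. of Math. 183 (2016).

\bibitem[FK]{FK} \'E. Fouvry and J. Kl\"uners, \emph{On the 4-rank of class groups of quadratic number fields}, Invent. Math. 167 (2007).

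\bibitem[FIMR]{FIMR} J. Friedlander, H. Iwaniec, B. Mazur and K. Rubin, \emph{The spin of prime ideals}, Invent. Math. 193 (2013).

\bibitem[Ge]{Ge} F. Gerth III, \emph{The 4-class ranks of quadratic fields}, Invent. Math. 77 (1984).

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The size of Selmer groups for the congruent number problem, II}, Invent. Math. 118 (1994).

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[KMR]{KMR} Z. Klagsbrun, B. Mazur and K. Rubin, \emph{A Markov model for Selmer ranks in families of twists}, Compos. Math. 150 (2014).

\bibitem[KL]{KL} P. Koymans and Y. Liu, \emph{Statistics of bad parts of class groups}, arXiv:2512.22849.

\bibitem[KP]{KP} P. Koymans and C. Pagano, \emph{On the distribution of $\Cl(K)[l^\infty]$ for degree $l$ cyclic fields}, arXiv:1812.06884.

\bibitem[LL]{LL} A. Landesman and I. Levy, \emph{The Cohen-Lenstra moments over function fields via the stable homology of non-splitting Hurwitz spaces}, preprint, 2024.

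\bibitem[Li]{Li} Y. Liu, \emph{On the distribution of class groups of abelian extensions}, arXiv:2411.19318.

\bibitem[LST]{LST} M. Lipnowski, W. Sawin and J. Tsimerman, \emph{Cohen-Lenstra heuristics and bilinear pairings in the presence of roots of unity}, arXiv preprint, July 2020.

\bibitem[Ma]{Ma} G. Malle, \emph{On the distribution of class groups of number fields}, Experiment. Math. 19 (2010).

\bibitem[MS]{MS} A. Morgan and A. Smith, \emph{Field change for the Cassels-Tate pairing and applications to class groups}, arXiv preprint, 2022.

\bibitem[Sm]{Sm} A. Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families, I and II}, arXiv preprints, 2022.

\bibitem[SW1]{SWm} W. Sawin and M. M. Wood, \emph{The moment problem for random objects in a category}, arXiv preprint, 2022.

\bibitem[SW2]{SW} W. Sawin and M. M. Wood, \emph{Distributions of unramified extensions of global fields}, arXiv:2602.21032.

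\end{thebibliography}
\end{document}
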